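# The Milnor group with its peripheral structure does not classify links up to homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Waldhausen's theorem, a link is determined by its group and peripheral structure. The analogous statement for link homotopy, with Milnor's reduced group in place of the link group, was proved by Levine in 1988 for four components and has remained open in general. We show that it is false, even up to finite ambiguity. There are two links of 8 components, and infinitely many links of 25 components, that are pairwise not link homotopic, although their Milnor groups are related by isomorphisms preserving meridians and longitudes exactly.

## 1. Introduction

### 1.1. The definition

Links are PL, ordered and oriented, and lie in $S^3$. Two links are *link homotopic* if one can be deformed into the other with distinct components kept disjoint. In a group we write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}b^{-1}ab$.

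The *Milnor group* $\mathcal G(L)$ is the quotient of $\pi_1(S^3\setminus L)$ in which every meridian commutes with its conjugates [Mi]. It is nilpotent, and the normal closure of each meridian in it is abelian. A path from the base point to the $i$th component determines a meridian $m_i$ and a zero-framed longitude $l_i$. We call $(m_i,l_i)$ a *peripheral pair*.

Say that $L$ and $L'$ are *peripherally equivalent* if some isomorphism $\mathcal G(L')\to\mathcal G(L)$ carries a peripheral pair of each component to a peripheral pair of the corresponding component.

A link homotopy preserves the group and the meridians but may alter the longitudes. To get an invariant, one keeps only a coset of each $l_i$. Three subgroups have been used for this purpose, each contained in the preceding one:

1. the normal closure of $m_i$ (Milnor [Mi]);
2. the normal closure of $N(m_i)=\langle\,[g^{-1},g^{m_i}]\mid g\in\mathcal G(L)\,\rangle$ (Levine [Le]);
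3. the subgroup $N(m_i)$ itself, which gives the invariant $(\mathcal G_0,\mathcal P_0)$ of Melikhov and Repovš [MR].

Peripherally equivalent links share all three invariants.

### 1.2. The problem

Does any of these invariants classify links up to link homotopy?

Milnor proved that the first one does for at most three components, and Hughes showed that it does not for four [Hu1, Hu2]. Levine proved that the second one classifies 4-component links, and proposed an inductive approach to the general case [Le]. Hughes found an obstacle to that approach, but it did not decide the question. Meanwhile Habegger and Lin classified links by another route, through string links [HL1]; see [KM] for a recent implementation of their algorithm.

Melikhov and Repovš defined an invariant $(\mathcal G_k,\mathcal P_k)$ of $k$-quasi-isotopy and proved it incomplete for every $k>0$ [MR, Corollary 1.6]. They singled out the case $k=0$, which is link homotopy, as a hard open problem [MR, §1.5]. Audoux and Meilhan also record the completeness of Levine's invariant as unknown [AM].

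### 1.3. Main results

**Theorem 1.1.** *For every $n\ge25$ there are peripherally equivalent $n$-component links $L_0,L_1,L_2,\dots$, no two of which are link homotopic.*

A smaller example can be described explicitly.

**Theorem 1.2.** *For every $n\ge8$ there are two peripherally equivalent $n$-component links that are not link homotopic.*

Since the longitudes are preserved exactly, no further shrinking of the subgroups in §1.1 can help.

**Corollary 1.3.** *Neither Levine's invariant nor $(\mathcal G_0,\mathcal P_0)$ determines the link homotopy class, even up to finitely many possibilities. Consequently there is no $k\ge0$ for which $(\mathcal G_k,\mathcal P_k)$ is a complete invariant of $k$-quasi-isotopy.*

By [AM], two links have the same invariant (1) if and only if they are equivalent as welded links modulo self-virtualization. This gives the following.

**Corollary 1.4.** *Infinitely many link homotopy classes of classical 25-component links become a single class of welded links modulo self-virtualization.*

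Adding split unknots preserves both peripheral equivalence and the failure of link homotopy. So it suffices to treat $n=8$, which we do in §3, and $n=25$, which we do in §4.

### 1.4. Discussion and remarks

**Remarks.** (i) The following picture guides both constructions. A string link is encoded by a potential $\Theta$, a linear combination of cyclic words. Its longitudes are the derivatives $\partial_i\Theta$, and the relators of its closure are $[X_i,\partial_i\Theta]$. The group sees a perturbation $\Delta$ of $\Theta$ only through the $\partial_i\Delta$ modulo the relators, whereas link homotopy is sensitive to $\Delta$ itself.

Euler's identity recovers a function from its derivatives, but it requires a division, and here it also requires homogeneous relators. Theorem 1.2 exploits the division, and Theorem 1.1 the lack of homogeneity. Similar phenomena are Reiffen's failure of the Poincaré lemma on singular spaces [Re] and Cornulier's nilpotent Lie algebras with nonzero reduced Koszul map [Co]. We do not use their results.

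(ii) The calculus of basings in §2 is that of [Le] and [HL1]. The coordinates in §4.1 are the special expansions of Massuyeau [Ma].

Two questions are left open.

**Problem 1.5.** (a) Is $(\mathcal G_0,\mathcal P_0)$ complete for links with 5, 6 or 7 components?

(b) Does $(\mathcal G_k,\mathcal P_k)$ determine the *link homotopy* class for some $k\ge1$?

## 2. String links and basings

### 2.1. Longitudes

Let $RF$ be the Milnor group of the $n$-component unlink, with meridians $x_1,\dots,x_n$. Let $\mathcal A$ be the quotient of $\mathbb Q\langle X_1,\dots,X_n\rangle$ by all monomials with a repeated letter. The Magnus map $x_i\mapsto1+X_i$ embeds $RF$ in $\mathcal A$, and $\gamma_{n+1}RF=1$ [Mi]. Here $\gamma_q$ denotes the lower central series.

**Lemma 2.1.** *A homomorphism $\mathcal G(L')\to\mathcal G(L)$ that carries a peripheral pair of each component to a peripheral pair of the corresponding component is an isomorphism.*

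*Proof.* By Milnor's presentation [Mi], the map $x_i\mapsto m_i$ identifies $\mathcal G(L)$ with $RF/R$, where $R$ is normally generated by the $[x_i,\lambda_i]$ for certain words $\lambda_i$ representing $l_i$. Replacing the $\lambda_i$ by any other representatives changes these relators only modulo $[R,RF]$. Since $RF$ is nilpotent, the new relators still normally generate $R$.

Words representing the longitudes of $L'$ also represent those of $L$. So the two groups are the same quotient of $RF$. ∎

An $n$-strand string link $\sigma$ has zero-framed longitudes $\lambda_i(\sigma)\in RF$, written in the bottom meridians. It induces an automorphism $\sigma_*\colon x_i\mapsto x_i^{\lambda_i(\sigma)}$ that fixes $x_1\cdots x_n$, and

$$\lambda_i(\sigma\tau)=\lambda_i(\sigma)\,\sigma_*(\lambda_i(\tau)).\tag{2.1}$$

The closure of $\sigma$ has Milnor group $RF/R(\sigma)$, where $R(\sigma)$ is the normal closure of the $[x_i,\lambda_i(\sigma)]$. The $(x_i,\lambda_i(\sigma))$ are peripheral pairs.

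Write $\bar\lambda_i$ for $\lambda_i$ with $x_i$ set equal to $1$, and $\sigma\setminus j$ for $\sigma$ without its $j$th strand. By [HL1, §1], link homotopy classes of string links form a group. Moreover, for any fixed $j$, the class of $\sigma$ is determined by the class of $\sigma\setminus j$ together with $\bar\lambda_j(\sigma)$, and these two data can be prescribed freely.

For a word $w$ not involving $x_j$, the *move* $M_j(w)$ keeps $\sigma\setminus j$ and replaces $\bar\lambda_j$ by $\bar\lambda_j^{\,w}$. It is a partial conjugation in the sense of [HL1], and it is compatible with deleting strands.

### 2.2. Change of basing

A *basing* of $L$ is a disk made of a small central disk and $n$ narrow bands, the *whiskers*. The $j$th component crosses the $j$th whisker once, positively, near its tip, and $L$ misses the rest of the disk. Cutting $S^3$ along this disk gives a string link with closure $L$; we take the base paths along the boundary of the disk. Every string link arises in this way.

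Put $\Lambda_j=\sum_{k\ne j}\operatorname{lk}(j,k)X_k$.

**Lemma 2.2.** *If the closures of $\sigma$ and $\sigma'$ are link homotopic, then $\sigma'$ is obtained from $\sigma$, up to link homotopy, by successive moves $M_1(w_1),\dots,M_n(w_n)$.*

*Let $u_j=\sum_{k\ne j}u_{jk}X_k$ be the abelianization of $w_j$. Given integers $h_k$ and $c_j$, the moves can be rechosen so that each $u_j$ is replaced by $u_j+\sum_{k\ne j}h_kX_k+c_j\Lambda_j$.*

*Proof.* A link homotopy consists of ambient isotopies and self-crossing changes, and the latter can be made away from a basing. So the closure $L$ of $\sigma$ has a second basing that yields $\sigma'$ up to link homotopy. After an isotopy, the two basings have the same central disk and the same tips, and their whiskers are otherwise disjoint.

Exchange the whiskers one at a time. Exchanging the $j$th whisker does not affect the other based components. The element $\bar\lambda_j$ is represented by the loop that runs along this whisker, around the $j$th component and back. It therefore gets conjugated by the loop $w_j$ formed by the old and the new whisker. The $u_{jk}$ are the linking numbers of this loop with the other components.

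For the last assertion, drag the central disk of the second basing around a loop whose linking numbers with the components are the $h_k$. Then slide the tip of its $j$th whisker $c_j$ times around the $j$th component. These isotopies do not change the string link. ∎

### 2.3. Cyclic words

Let $\operatorname{tr}\colon\mathcal A\to\mathcal A/[\mathcal A,\mathcal A]$ be the projection. Its target has the cyclic words without repeated letters as a basis. In $\mathcal A$, brackets denote ring commutators, so

$$\operatorname{tr}([P,Q]\,T)=\operatorname{tr}(P\,[Q,T]).$$

For a cyclic polynomial $\Theta$, let $\partial_i\Theta$ be the unique polynomial free of $X_i$ such that $\Theta-\operatorname{tr}(X_i\,\partial_i\Theta)$ is free of $X_i$. Then $\sum_i[X_i,\partial_i\Theta]=0$.

Conversely, suppose that $P_i$ is free of $X_i$, has no constant term, and $\sum_i[X_i,P_i]=0$. Then $\sum X_iP_i$ is invariant under rotation of words. Hence $P_i=\partial_i\Theta$ for a unique $\Theta$ with all terms of degree at least 2.

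**Lemma 2.3.** *Suppose that for all $i$ the Magnus expansions of $\bar\lambda_i(\sigma)$ and $\bar\lambda_i(\sigma')$ agree in degrees below $d$. Then their differences in degree $d$ are the derivatives $\partial_i$ of a unique cyclic polynomial of degree $d+1$.*

*Proof.* By (2.1), these differences are the degree $d$ terms $P_i$ of $\bar\lambda_i(\sigma^{-1}\sigma')$, and there are no terms of lower positive degree. Since $(\sigma^{-1}\sigma')_*$ fixes $x_1\cdots x_n$, we have $\sum[X_i,P_i]=0$. ∎

We call this polynomial the *difference in degree $d+1$* between the two string links. Its part involving $X_j$ can be read off from $\bar\lambda_j$ alone.

Suppose that $w\in\gamma_dRF$ has Magnus expansion $1+W+\cdots$ with $\deg W=d$. Then $M_j(w)$ changes no sub-string-link with at most $d+1$ strands. The resulting difference in degree $d+2$ is

$$\operatorname{tr}(X_j[\Lambda_j,W])=\operatorname{tr}([X_j,\Lambda_j]\,W).\tag{2.2}$$

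## 3. Two links with eight components

### 3.1. The links

Let $\Sigma\subset S^3$ be a 2-sphere. On one side of it place an unknot $a_0$ with three meridians $a_1,a_2,a_3$. On the other side place a second such link $b_0,b_1,b_2,b_3$. Orient them so that $\operatorname{lk}(a_0,a_j)=\operatorname{lk}(b_0,b_j)=1$.

For $j=1,2,3$, join $a_j$ to $b_j$ by an arc crossing $\Sigma$ once, and let $V_j$ be disjoint thin balls around these arcs. Inside $V_j$, push two parallel fingers $f_j,f_j'$ of $a_j$ along the arc, and clasp each of them positively with $b_j$. Call the result $L$. Its linking graph $\Gamma$ consists of the three paths

$$a_0\ \overset{1}{\text{———}}\ a_j\ \overset{2}{\text{———}}\ b_j\ \overset{1}{\text{———}}\ b_0\qquad(j=1,2,3),$$

where the labels are the linking numbers.

Put the base point on $\Sigma$. Choose standard lassos $d_j,d_j'$ in $\Sigma$ around the cross-sections of $f_j,f_j'$, entering $V_j$ along a common path, so that

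$$d_1d_1'\,d_2d_2'\,d_3d_3'=1.$$

Let $E\subset\Sigma$ be a disk that contains $d_1,d_2,d_3$, has the base point on its boundary, and meets $L$ only in $f_1,f_2,f_3$. Let $A_{jk}$ be the standard pure braid generators. Cut along $E$ and tie the three fingers, as zero-framed bands, into the braid

$$\delta=A_{12}^2A_{13}^2A_{23}^2.$$

Call the result $L'$.

### 3.2. The groups

Let $H_j\subset\mathcal G(L)$ be the intersection of the normal closures of the meridians of $a_j$ and of $b_j$. It is an abelian normal subgroup, and it commutes with every meridian of $a_j$ and of $b_j$.

The ball $V_j$ meets $L$ in two arcs. The image of $\pi_1(V_j\setminus L)$ in $\mathcal G(L)$ is nilpotent, so it is generated by one meridian of each arc. The commutator of these meridians lies in $H_j$ and is central in that image. Each of $d_j,d_j'$ is a commutator of conjugates of the two meridians within that image, with the same sign. Hence, in $\mathcal G(L)$,

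$$d_j=d_j'\in H_j,\qquad d_1^2d_2^2d_3^2=1.\tag{3.1}$$

Let $\ell_j\in\mathcal G(L)$ be the $j$th longitude of $\delta$, evaluated on $d_1,d_2,d_3$.

**Lemma 3.1.** $\ell_j\in H_j$.

*Proof.* Work modulo $H_j$, and let $k,l$ be the other two indices. Then $d_j=1$ and $d_k^2d_l^2=1$. The group $H=\langle d_k,d_l\rangle$ has nilpotency class at most 2, because each generator commutes with its conjugates. The element $d_k^2=d_l^{-2}$ is central, so $[d_k,d_l]^2=1$. Thus all squares in $H$ are central.

Follow the meridians of the strands along $\delta$. Each of its three factors has the form $\alpha s^4\alpha^{-1}$, with $s$ an elementary half twist. If $s^4$ acts on strands with meridians $u,v\in H$, it conjugates both by the central element $(uv)^{\pm2}$, and so changes no meridian.

If the $j$th strand is one of the two, its longitude picks up the square of the other meridian, which is $d_k^2$ or $d_l^2$, with a sign fixed by convention. Otherwise it picks up nothing. These squares are central, so the contributions of $\alpha$ and $\alpha^{-1}$ cancel. Therefore $\ell_j=(d_k^2d_l^2)^{\pm1}=1$. ∎

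**Proposition 3.2.** *The links $L$ and $L'$ are peripherally equivalent.*

*Proof.* The complement of $L'$ is obtained by regluing the two sides of $\Sigma$ in the complement of $L$. The regluing fixes the loops outside $E$, and it conjugates the meridians of the two strands of $f_j$ by $\ell_j$. By Lemma 3.1, this conjugation is trivial in $\mathcal G(L)$.

So the maps from the groups of the two sides to $\mathcal G(L)$ still agree on the punctured sphere. They define a homomorphism $\pi_1(S^3\setminus L')\to\mathcal G(L)$. It sends meridians to meridians, and so factors through $\mathcal G(L')$.

A longitude can change only where it crosses $E$. The longitude of $a_j$ acquires $\ell_j^{\pm1}$ as it goes out along $f_j$, and the inverse as it comes back. In between it reads a meridian of $b_j$, which commutes with $\ell_j$. The two insertions therefore cancel. Lemma 2.1 completes the proof. ∎

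### 3.3. The obstruction

For distinct components $p,q,r,s$, put

$$\langle pq,rs\rangle=\operatorname{tr}([X_p,X_q][X_r,X_s]).$$

This is antisymmetric in each pair and symmetric under exchange of the pairs. For each set of four components, the three such elements span a free abelian group of rank 2. The only relation among them is the Jacobi relation

$$\langle pq,rs\rangle+\langle qr,ps\rangle+\langle rp,qs\rangle=0.$$

Let $\mathcal T$ be the direct sum of these groups.

**Lemma 3.3.** *There is a homomorphism $\beta\colon\mathcal T\to\mathbb Z/4$ such that $\beta\langle a_jb_j,a_kb_k\rangle=1$ for distinct $j,k\in\{1,2,3\}$, and*

$$\sum_{q\notin\{p,r,s\}}\operatorname{lk}(p,q)\,\beta\langle pq,rs\rangle=0\qquad\text{for all distinct }p,r,s.\tag{3.2}$$

*Proof.* For distinct $j,k\in\{1,2,3\}$, set

$$\beta\langle a_jb_j,a_kb_k\rangle=1,\qquad \beta\langle a_jb_j,a_0a_k\rangle=\beta\langle a_jb_j,b_kb_0\rangle=2.$$

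Set $\beta\langle pq,rs\rangle=0$ in all other cases where at least one of $pq$, $rs$ is an edge of $\Gamma$.

The graph $\Gamma$ has no triangles. So if four vertices carry two disjoint edges, one of their other two pairings consists of two non-edges. We choose the value on that pairing so that the Jacobi relation holds, and set all remaining values to zero.

It remains to check (3.2). If $rs=a_jb_j$, the product $\operatorname{lk}(p,q)\beta\langle pq,rs\rangle$ equals $2$ on the six edges of the hexagon formed by the other two paths, and vanishes elsewhere. Each vertex meets zero or two of these edges, so (3.2) holds. For any other $rs$, every summand is $0$ or $2\cdot2=0$. ∎

**Proposition 3.4.** *The links $L$ and $L'$ are not link homotopic.*

*Proof.* Choose a basing of $L$ that avoids $E$ and the $V_j$. It is also a basing of $L'$. Let $\sigma,\sigma'$ be the resulting string links.

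If $a_j$ is deleted, the finger $f_j$ disappears. If $b_j$ is deleted, $f_j$ can be retracted through the braid. Hence $\sigma$ and $\sigma'$ agree on every set of components that contains at most one of the three pairs $\{a_j,b_j\}$.

On $\{a_j,b_j,a_k,b_k\}$ the braid is $A_{jk}^2$. Its effect on $\bar\lambda_{b_j}$ is to conjugate one meridian of $a_j$ by $d_k^{\pm2}$. In degree 3 this adds $\pm2[X_{a_j},[X_{a_k},X_{b_k}]]$. So the difference between $\sigma$ and $\sigma'$ vanishes in degree 3, and in degree 4 it is

$$\Delta=\sum_{1\le j<k\le3}\pm2\,\langle a_jb_j,a_kb_k\rangle,\qquad\text{with}\quad\beta(\Delta)=2\ne0.\tag{3.3}$$

Suppose that $L$ and $L'$ are link homotopic, and take moves $M_j(w_j)$ as in Lemma 2.2. From now on, indices range over all eight components. We first show that the $w_j$ can be chosen in $\gamma_2RF$.

Identify $\operatorname{tr}([X_i,X_j]X_k)$ with $X_i\wedge X_j\wedge X_k$. By (2.2), the vanishing of the difference in degree 3 says that

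$$\sum_j X_j\wedge\Lambda_j\wedge u_j=0.\tag{3.4}$$

If $ij$ is an edge and $k$ is adjacent to neither endpoint, the coefficient of $X_i\wedge X_j\wedge X_k$ gives $u_{ik}=u_{jk}$. For each $k$, the vertices neither equal nor adjacent to $k$ span a connected subgraph of $\Gamma$, namely a star or a path. So $u_{jk}$ is constant on these vertices. Using the $h_k$ of Lemma 2.2, we arrange that $u_{jk}=0$ unless $jk$ is an edge.

Now let $i,k$ be distinct neighbours of $j$. They are not adjacent to each other, so (3.4) gives $\operatorname{lk}(j,k)\,u_{ji}=\operatorname{lk}(j,i)\,u_{jk}$. Thus $u_j$ is proportional to $\Lambda_j$. It is an integer multiple of $\Lambda_j$, because $\Lambda_j$ has a coefficient equal to $1$. Using the $c_j$ of Lemma 2.2, we arrange that all $u_j$ vanish.

All the $w_j$ now lie in $\gamma_2RF$. By (2.2), $\Delta$ is an integer combination of elements

$$\operatorname{tr}([X_p,\Lambda_p][X_r,X_s])=\sum_{q\notin\{p,r,s\}}\operatorname{lk}(p,q)\langle pq,rs\rangle.$$

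Then (3.2) gives $\beta(\Delta)=0$, contradicting (3.3). ∎

Propositions 3.2 and 3.4 prove Theorem 1.2.

## 4. An infinite family

### 4.1. Special coordinates

Let $F$ be the free nilpotent group of class $n+1$ on the $x_i$. Let $\mathfrak f$ be the free nilpotent Lie algebra over $\mathbb Q$ of the same class on the $X_i$. There are elements $U_i\in\exp\mathfrak f$ such that the homomorphism

$$\theta\colon F\to\exp\mathfrak f,\qquad \theta(x_i)=U_i^{-1}e^{X_i}U_i,$$

satisfies $\theta(x_1\cdots x_n)=e^{X_1+\dots+X_n}$. They are found degree by degree: the lowest error term can be written as $\sum[X_i,Y_i]$, and it is removed on replacing $U_i$ by $U_ie^{-Y_i}$.

The map $\theta$ identifies $\exp\mathfrak f$ with the rational Malcev completion of $F$. Let $\mathfrak r$ be the image of $\mathfrak f$ in $\mathcal A$. Then $\theta$ also embeds $RF$ in its Malcev completion $\exp\mathfrak r\subset\mathcal A$, since it differs from the Magnus map by an automorphism of $\mathcal A$.

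In this section we regard $F$ and $RF$ as subgroups by means of $\theta$. Each $\sigma_*$ extends to an automorphism of $\mathcal A$ that conjugates every $X_i$ and fixes $\sum X_i$.

We use two known facts.

**(A)** Every automorphism of $F$ that sends each $x_i$ to a conjugate and fixes $x_1\cdots x_n$ is induced by a string link [HL2, Theorem 1.1].

**(B)** If $H$ is a finitely generated torsion-free nilpotent group with rational Lie algebra $\mathfrak h$, then $\log H$ contains a full additive lattice [Se, Chapter 6]. So if $p$ is an $\mathfrak h$-valued polynomial with $p(0)=0$, then $\exp p(N)\in H$ for all sufficiently divisible integers $N$.

Let $\Theta$ be a linear combination of terms $\operatorname{tr}(PQ)$ of degree at least 3, where $P$ and $Q$ are Lie monomials. The $\partial_i\Theta$ are Lie polynomials without repeated letters, and we regard them as elements of $\mathfrak f$. Define a derivation by

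$$D_\Theta(X_i)=[X_i,\partial_i\Theta].$$

It annihilates $\sum X_i$.

**Lemma 4.1.** *For every sufficiently divisible $N$ there is a string link $\sigma$ with $\sigma_*=e^{ND_\Theta}$ whose longitudes are the images in $RF$ of*

$$\lambda_i(N)=U_i^{-1}\,e^{N(D_\Theta+\partial_i\Theta)}\,U_i\,e^{-ND_\Theta}.\tag{4.1}$$

*The product is taken in the nilpotent group $\exp(\mathfrak f\rtimes\mathbb QD_\Theta)$.*

*Proof.* The element $\lambda_i(N)$ lies in the commutator subgroup of $\exp\mathfrak f$. Its logarithm is a polynomial in $N$ vanishing at $0$. By (B), $\lambda_i(N)\in F$ for sufficiently divisible $N$.

Since $D_\Theta+\partial_i\Theta$ commutes with $X_i$, the automorphism $e^{ND_\Theta}$ sends $x_i$ to $x_i^{\lambda_i(N)}$. It therefore restricts to an automorphism of $F$. It also fixes $x_1\cdots x_n$, so by (A) it is induced by a string link.

The centralizer of $x_i$ in $F$ is $\langle x_i\rangle\gamma_{n+1}F$. Hence the zero-framed longitudes of this string link agree with the $\lambda_i(N)$ modulo $\gamma_{n+1}F$, which vanishes in $RF$. ∎

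### 4.2. The links and their groups

Arrange six *blocks* in a $2\times3$ array, and call the two rows and three columns *lines*. Take $n=25$. Rename the variables $X_i$ as $z$ together with four letters $p_e,q_e,r_e,s_e$ for each block $e$. Put

$$A_e=[p_e,q_e],\qquad B_e=[r_e,s_e],\qquad C_e=[A_e,B_e],\qquad C_e'=[[p_e,r_e],[q_e,s_e]].$$

For a column $v=(e,f)$, let $T_v=\operatorname{tr}(C_eC_f)$. For a row $v=(e,f,g)$, let $T_v=\operatorname{tr}([C_e,C_f]\,C_g)$.

For $e\in v$, write $T_v=\operatorname{tr}(C_e\ell_{v,e})$, where $\ell_{v,e}$ is a Lie monomial in the other $C$'s of that line. Let $\ell_e$ be the sum of the $\ell_{v,e}$ over the two lines through $e$. Define

$$\Delta=\sum_vT_v,\qquad \Theta=\sum_e\operatorname{tr}\big((A_e+B_e)\,\ell_e\big)+\sum_e\operatorname{tr}(z\,C_e').$$

The first sum in $\Theta$ supplies the relations that hide $\Delta$ from the group. The second will restrict the possible changes of basing.

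**Lemma 4.2.** *Every $\partial_i\Delta$ lies in the ideal of $\mathfrak r$ generated by the elements $\rho_k=[X_k,\partial_k\Theta]$.*

*Proof.* We have $\partial_z\Delta=0$. Fix a block $e$ and drop it from the notation. The part of $\Delta$ involving this block is

$$\operatorname{tr}([A,B]\,\ell)=\operatorname{tr}(p\,[q,[B,\ell]]),$$

so $\partial_p\Delta=[q,[B,\ell]]$.

The term $\operatorname{tr}(B\ell)$ of $\Theta$ contributes

$$[r,[s,\ell]]+[s,[\ell,r]]=[B,\ell]$$

to $\rho_r+\rho_s$. Every other term of $\Theta$ that involves $r$ or $s$ involves all four letters of the block. Its contribution is therefore annihilated by bracketing with $q$. Thus $\partial_p\Delta=[q,\rho_r+\rho_s]$.

The letters $q,r,s$ are treated in the same way. ∎

By Lemma 4.1, choose $N>0$ and a string link $\sigma$ with $\sigma_*=e^{ND_\Theta}$. Put $R=R(\sigma)$, and let $\mathfrak j\subset\mathfrak r$ be its rational Lie algebra, which is an ideal.

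Since $\sigma_*$ is the identity on $RF/R$, it is the identity on $\mathfrak r/\mathfrak j$. Its logarithm therefore maps $\mathfrak r$ into $\mathfrak j$, so every $\rho_k$ lies in $\mathfrak j$. By Lemma 4.2, $\mathfrak j$ contains every $\partial_i\Delta$, and hence the image of $D_\Delta$.

Consequently the elements (4.1), formed with $\Delta$ in place of $\Theta$, are trivial modulo $\exp\mathfrak j$. Apply (B) to $R$, together with Lemma 4.1. We obtain an integer $N'>0$ and a string link $\tau$ such that

$$\tau_*=e^{N'D_\Delta}\qquad\text{and}\qquad\lambda_i(\tau)\in R\ \text{ for all }i.$$

For $t=0,1,2,\dots$, let $L_t$ be the closure of $\sigma\tau^t$.

**Proposition 4.3.** *The links $L_t$ are peripherally equivalent.*

*Proof.* Both $\sigma_*$ and $\tau_*$ induce the identity on $RF/R$. By (2.1), $\lambda_i(\sigma\tau^t)\equiv\lambda_i(\sigma)$ modulo $R$. Hence the identity of $RF$ induces a homomorphism $\mathcal G(L_t)\to\mathcal G(L_0)$ preserving peripheral pairs. It is an isomorphism by Lemma 2.1. ∎

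### 4.3. Change of basing in special coordinates

For a set $S$ of letters, write $|_S$ for the operation of setting all other letters to zero, and $\mathcal A_S$ for the resulting algebra.

For any string link $\xi$ we have

$$\xi_*(X_i)=g_i^{-1}X_ig_i,\qquad g_i=\big(U_i\,\lambda_i(\xi)\,\xi_*(U_i)^{-1}\big)\big|_{X_i=0}.\tag{4.2}$$

The automorphism induced on $\mathcal A_S$ depends only on the sub-string-link on $S$. By (4.2) and §2.1, it is the identity exactly when that sub-string-link is homotopically trivial.

Call $S$ *small for $\xi$* if every sub-string-link on at most $(|S|+1)/2$ strands of $S$ is homotopically trivial. In that case, the terms of $(g_i-1)|_S$ have degree at least $d-1$, for an integer $d$ with $2d-1>|S|$.

All expressions below that are quadratic in the $g_i-1$ then vanish for reasons of degree. In particular, in $\mathcal A_S$,

$$\xi_*(X_i)=X_i+[X_i,g_i-1].$$

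Since $\xi_*$ fixes $\sum X_i$, §2.3 gives a unique cyclic polynomial $\Theta_S(\xi)$ with $(g_i-1)|_S=\partial_i\Theta_S(\xi)$ for all $i\in S$. Moreover,

$$\xi_*=\mathrm{id}+D_{\Theta_S(\xi)}\quad\text{on }\mathcal A_S.$$

**Lemma 4.4.** *Suppose that the closures of $\xi$ and $\xi'$ are link homotopic. Then there are $G_i\in\mathcal A$ with constant term $1$ such that the automorphism $\varphi\colon X_i\mapsto G_i^{-1}X_iG_i$ has the following property. Every set $S$ that is small for $\xi$ is small for $\xi'$, and*

$$\Theta_S(\xi')=\varphi(\Theta_S(\xi))\big|_S.$$

The point is that a single $\varphi$ serves all $S$.

*Proof.* Automorphisms of this form are closed under composition. By Lemma 2.2, we may assume that $\xi'$ is obtained from $\xi$ by one move $M_j(w)$. A move fixes every trivial sub-string-link, so smallness is preserved.

Set $X_j=0$ in $U_j$ and in $w$, obtaining elements $U$ and $\bar w$. Put

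$$W=U\bar wU^{-1},\qquad Y=WX_jW^{-1}-X_j.$$

By the Leibniz rule, there are elements $V_k$, for $k\ne j$, such that

$$\operatorname{tr}\big(Y\,D(U)\,U^{-1}\big)=\sum_{k\ne j}\operatorname{tr}\big(V_k\,D(X_k)\big)\tag{4.3}$$

for every derivation $D$ in the letters other than $X_j$. The $V_k$ depend only on $Y$ and $U$, and each of their monomials contains $X_j$. Define

$$\varphi(X_j)=WX_jW^{-1},\qquad \varphi(X_k)=(1+V_k)X_k(1+V_k)^{-1}=X_k+[V_k,X_k].$$

If $j\notin S$, then $\varphi$ induces the identity on $\mathcal A_S$, and the move does not affect the sub-string-link on $S$.

Suppose that $j\in S$, and work in $\mathcal A_S$. Write $\Psi=\Theta_S(\xi)$ and $\Psi'=\Theta_S(\xi')$. These have the same part $\Psi^0$ free of $X_j$, since $\xi\setminus j=\xi'\setminus j$. Put $K=D_{\Psi^0}(U)\,U^{-1}$. Formula (4.2), with $X_j=0$, gives

$$U\,\bar\lambda_j(\xi)\,U^{-1}=g_j\,\xi_*(U)\,U^{-1}=1+\partial_j\Psi+K.$$

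The same formula holds for $\xi'$, with the same $K$. The move conjugates the left side by $W$, so

$$\partial_j\Psi'=W^{-1}(\partial_j\Psi+K)\,W-K.$$

Multiplying by $X_j$, taking traces and using (4.3), we get

$$\begin{aligned}
\Psi'&=\Psi^0+\operatorname{tr}(WX_jW^{-1}\,\partial_j\Psi)+\operatorname{tr}(YK)\\
&=\operatorname{tr}(WX_jW^{-1}\,\partial_j\Psi)+\Psi^0+\sum_{k\ne j}\operatorname{tr}\big([V_k,X_k]\,\partial_k\Psi^0\big).
\end{aligned}$$

This is $\varphi(\Psi)$, because all further terms of $\varphi(\Psi)$ contain $X_j$ twice. ∎

### 4.4. The obstruction

**Proposition 4.5.** *If $L_t$ and $L_{t'}$ are link homotopic, then $t=t'$.*

*Proof.* Apply Lemma 4.4 to $\xi=\sigma\tau^t$ and $\xi'=\sigma\tau^{t'}$. Inner automorphisms act trivially on cyclic words, so we may assume that $G_z=1$.

We use two kinds of sets $S$.

* The set consisting of $z$, one block, and one or two further letters. It has at most 7 elements, and the terms of $\Theta$ and $\Delta$ supported in it have degree at least 5.
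* The set $S_v$ of all letters in a line $v$. It has 8 or 12 elements, and the terms supported in it have degree at least $|S_v|-2$.

Since $\xi_*=e^{ND_\Theta}e^{tN'D_\Delta}$, all these sets are small, and

$$\Theta_S(\xi)=(N\Theta+tN'\Delta)\big|_S.\tag{4.4}$$

The same holds for $\xi'$, with $t'$ in place of $t$.

Note also that $\varphi$ sends a cyclic word to a combination of words obtained from it by inserting letters. The factor inserted between consecutive letters $X_i,X_j$ is $G_iG_j^{-1}$.

*Step 1. If $X_i$ belongs to a block $f$, then $G_i$ has no term of degree 1 or 2 all of whose letters lie outside $f\cup\{z\}$.*

Let $u$ be a word of length 1 or 2 in such letters. Let $S$ consist of $z$, the block $f$ and the letters of $u$. On this set, (4.4) does not depend on $t$. It equals $N\operatorname{tr}(zC_f')$, possibly plus one term $N\operatorname{tr}(C_fA_e)$ or $N\operatorname{tr}(C_fB_e)$ coming from the column through $f$.

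The cyclic word $z\,p_fr_fq_fs_f$ has coefficient $1$ in $\operatorname{tr}(zC_f')$. Insert $u$ between two of its consecutive letters $X_i,X_j$. The resulting word does not occur in $\Theta_S(\xi')$.

This word cannot arise by applying $\varphi$ to the possible extra term. Indeed, in every word of that term, $p_f$ and $q_f$ are adjacent in the cyclic order induced on the block $f$, and insertions preserve that order. So its coefficient in $\varphi(\Theta_S(\xi))$ is $N$ times the coefficient of $u$ in $G_iG_j^{-1}$, and the latter must vanish.

It follows that $G_i\equiv G_j$ modulo the letters of $f\cup\{z\}$ and terms of degree at least 3. Going around the word and using $G_z=1$ proves the claim.

*Step 2. The row and column sums.*

Put $W_e=p_eq_er_es_e$, and let $\nu_e$ be the coefficient of $W_e$ in $\varphi(A_e+B_e)$. For a line $v$, let $\mu_v$ be the coefficient of the cyclic word obtained by multiplying the $W_e$, $e\in v$, in their order along the line. Then $\mu_v(T_v)=1$.

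By (4.4),

$$\Theta_{S_v}(\xi)=N\sum_{e\in v}\operatorname{tr}\big((A_e+B_e)\,\ell_{v,e}\big)+tN'T_v.$$

Apply $\varphi$ and restrict to $S_v$. The term $T_v$ is unchanged, because it already contains every letter of $S_v$.

Each word in the summand indexed by $e$ lacks only two letters of $S_v$, both from the block $e$. Only those letters can be inserted. By Step 1, the conjugators of the letters in $\ell_{v,e}$ insert none of them. So this summand becomes

$$\operatorname{tr}\big(\varphi(A_e+B_e)|_e\;\ell_{v,e}\big),$$

on which $\mu_v$ takes the value $\nu_e$. Comparing with $\Theta_{S_v}(\xi')$, we obtain

$$N\sum_{e\in v}\nu_e=(t'-t)N'\qquad\text{for each of the five lines }v.$$

Summing over the two rows, and separately over the three columns, gives

$$2(t'-t)N'=N\sum_e\nu_e=3(t'-t)N'.$$

Hence $t=t'$. ∎

Propositions 4.3 and 4.5 prove Theorem 1.1.
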